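# A short probabilistic proof of the flat-space path integral for quantum spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodmann, Leschke and Warzel expressed the semigroup of a quantum spin as the ultradiffusive limit of an integral over planar Brownian bridges. We prove their formula using only textbook facts about Brownian motion. In each angular Fourier mode, averaging over the angle of the path turns the oscillatory weight into a positive one. A single quadratic inequality then singles out the spin Hilbert space, and the formula follows by dominated convergence. The proof uses no unbounded operator, no Feynman–Kac–Itô formula, no Aharonov–Casher theorem and no regularity theory for heat kernels.

## 1. The theorem and its earlier proofs

Fix a real number $j\ge0$. Let $\{|n\rangle\}$, indexed by the integers $0\le n<2j+1$, be an orthonormal basis of a finite-dimensional Hilbert space. For $z\in\mathbb C$ put

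$$
g(z)=\sqrt{\frac{2j+1}{\pi}}\,(1+|z|^2)^{-j-1},\qquad
|z\rangle=g(z)\sum_{0\le n<2j+1}\binom{2j}{n}^{1/2}z^n\,|n\rangle .
$$

When $2j$ is an integer, these are the coherent vectors $g(z)e^{z\mathcal J_+}|j,-j\rangle$ of a spin $j$.

Let $\mu^{t,\nu}_{z,z'}$ be the law of the planar Brownian bridge from $z$ to $z'$ in time $t$ with diffusion constant $\nu$, multiplied by $(4\pi\nu t)^{-1}e^{-|z-z'|^2/4\nu t}$. The underlying Brownian motion has variance $2\nu s$ per coordinate at time $s$. The symbol $\circ$ denotes Stratonovich integration.

**Theorem.** *Let $h:\mathbb C\to\mathbb C$ be bounded and Borel, and let $\mathcal H=\int d^2w\,h(w)|w\rangle\langle w|$. For all $t>0$ and all $z,z'\in\mathbb C$, the path integral*

$$
I_\nu=\int d\mu^{t,\nu}_{z,z'}\,
\exp\left\{\int_0^t\frac{4(j+1)\nu\,ds}{(1+|b_s|^2)^2}
+(j+1)\int_0^t\frac{\bar b\circ db-b\circ d\bar b}{1+|b|^2}
-\int_0^t h(b_s)\,ds\right\}
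$$

*converges to $\langle z|e^{-t\mathcal H}|z'\rangle$ as $\nu\to\infty$.*

For integer $2j$ and real, bounded, continuous $h$, this is the main result of Bodmann, Leschke and Warzel [1]. They also indicate the extensions to real $j$ and to complex $h$, which includes unitary time evolution. Our proof covers all these cases at once.

### Previous work

Daubechies and Klauder [2] proved the prototype of the formula, with Brownian motion on the sphere. The proof of the planar formula in [1] has four parts.

1. The integral $I_\nu$ is identified with the kernel of $e^{-t(\nu R+h)}$, where $R$ is a magnetic Schrödinger operator. This uses the Feynman–Kac–Itô formula and the continuity of magnetic heat kernels [3].
2. The Aharonov–Casher argument [4] determines $\ker R$, and the spectral theorem gives the limit of $e^{-t\nu R}$.
3. A Dyson series gives the strong limit of $e^{-t(\nu R+h)}$.
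4. Strong convergence is upgraded to pointwise convergence. This requires an auxiliary diffusion constant, continuity of kernel columns in both the endpoint and a coupling constant, and an identification of the limit as a continuous kernel.

Later work extends the scope of the formula. Bodmann [5, 6] treats weighted Bergman spaces, Kähler manifolds and unbounded symbols, using Schrödinger operators defined by quadratic forms together with Feynman–Kac formulas. Charles [7] and Yamashita [8] prove versions on Kähler manifolds. I know of no proof of the planar spin formula that is simpler than the one in [1].

### What is new

The contribution is the proof. It works with the path integral itself and rests on two observations.

- Conditioning on $|b|$ makes the weight positive in each angular mode. The elementary inequality (11) below then gives both $L^2$-contractivity and the invariant vectors. This replaces parts 1 and 2.
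- The planar heat kernel at time $s$ has $L^2$-norm $(8\pi s)^{-1/2}$, which is integrable at $s=0$. One can therefore expand in $h$ and pass to the limit at fixed endpoints. This does the work of part 3 and removes part 4.

The individual devices are classical. Conditioning on the radial part is familiar from the computation of Lévy's area [10]. Positivity of the partial-wave heat kernels for radial magnetic fields is used, for example, in [11, §2]. Inequality (11) is the Schur test written as a ground-state representation. The expansion in $h$ is the path-space form of the Dyson series in [1].

The method uses the rotational symmetry of $g$, so it does not replace the general results of [5–8]. It requires no symmetry of $h$.

### Standard facts used

From now on Brownian motion has diffusion constant $1$. We write $\mu^t_{z,w}=\mu^{t,1}_{z,w}$, denote its total mass by $p_t(z,w)$, and write $\mathbb E_z$ for expectation over Brownian motion started at $z$. Besides Itô's formula, we use three facts from [9].

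**(B1) Reversal and Markov property.** Time reversal maps $\mu^t_{z,w}$ to $\mu^t_{w,z}$. Concatenating $\mu^s_{z,w}$ with $\mu^t_{w,z'}$ and integrating over $w$ gives $\mu^{s+t}_{z,z'}$. The measure $\int d^2w\,\mu^t_{z,w}$ is the law of Brownian motion started at $z$.

**(B2) Trapezoidal sums.** Stratonovich integrals of continuous semimartingales, in particular along Brownian motions and bridges, are the limits in probability of their trapezoidal sums.

**(B3) Skew product** [9, Ch. V, §2]. Brownian motion started at $z\ne0$ almost surely never hits $0$. It has the form $b_s=r_se^{i\theta_s}$ with $\theta_s=\theta_0+\gamma\bigl(2\int_0^s r_u^{-2}du\bigr)$, where $\gamma$ is a standard real Brownian motion independent of $r$.

## 2. Notation

The scalar product $(\cdot,\cdot)$ of $L^2=L^2(\mathbb C,d^2z)$ is antilinear in its first argument.

**The spin space.** The functions $\binom{2j}{n}^{1/2}g(z)\bar z^{\,n}$, $0\le n<2j+1$, are orthonormal in $L^2$. This follows from angular integration and the beta integral

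$$
(2j+1)\binom{2j}{n}\int_0^\infty\frac{u^n\,du}{(1+u)^{2j+2}}=1 .
$$

Let $S$ be their span and $\Pi$ the orthogonal projection onto $S$. Then $\Pi$ has kernel $\langle z|w\rangle$. Hence the function $e_z(w)=\langle w|z\rangle$ lies in $S$ and satisfies $(e_z,\psi)=\psi(z)$ for $\psi\in S$. Writing out the integrals gives

$$
(e_z,e_{z'})=\langle z|z'\rangle,\qquad
(e_z,\;h\Pi h\cdots\Pi h\,e_{z'})=\langle z|\mathcal H^m|z'\rangle, \tag{1}
$$

where multiplication by $h$ occurs $m\ge1$ times.

**The path integral without $h$.** Put $c=4(j+1)$, $v(r)=c\,(1+r^2)^{-2}$ and

$$
W_t=\exp\left\{\int_0^t v(|b_s|)\,ds+(j+1)\int_0^t\frac{\bar b\circ db-b\circ d\bar b}{1+|b|^2}\right\}.
$$

The stochastic integral is purely imaginary, so $|W_t|\le e^{ct}$. Rescaling time gives

$$
I_\nu=\int d\mu^{\nu t}_{z,z'}\;W_{\nu t}\,\exp\left\{-\int_0^t h(b_{\nu s})\,ds\right\}. \tag{2}
$$

For $f$ bounded or in $L^2$, define

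$$
K_t(z,w)=\int W_t\,d\mu^t_{z,w},\qquad k_{t,z}=K_t(\cdot,z),\qquad P_tf(z)=\int K_t(z,w)f(w)\,d^2w .
$$

Since $|K_t|\le e^{ct}p_t$, the operator $P_t$ is bounded on $L^2$, and

$$
\|k_{t,z}\|\le \frac{e^{ct}}{\sqrt{8\pi t}} . \tag{3}
$$

The weight $W$ is conjugated by time reversal and is multiplicative under concatenation. By (B1), therefore, $K_t(w,z)=\overline{K_t(z,w)}$, the $P_t$ form a self-adjoint semigroup, and

$$
P_tf(z)=(k_{t,z},f)=\mathbb E_z[W_tf(b_t)],\qquad P_sk_{t,z}=k_{s+t,z}. \tag{4}
$$

Likewise, cutting the path at times $0<s_1<\dots<s_m<t$ gives

$$
\int d\mu^t_{z,z'}\,W_t\prod_{i=1}^m h(b_{s_i})
=\bigl(k_{s_1,z},\;hP_{s_2-s_1}h\cdots P_{s_m-s_{m-1}}h\,k_{t-s_m,z'}\bigr). \tag{5}
$$

These identities hold for *every* choice of endpoints. To see this, replace the stochastic integral by a trapezoidal sum over a partition containing the cutting times. Reversal and concatenation then act on the weight path by path, and the bound $e^{ct}$ still holds. Now refine the partition and use (B2) and dominated convergence. The same approximation shows that $K_t$ is Borel.

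## 3. Averaging over the angle

**Lemma 1.** *Let $t>0$.*

*(a) $P_t\psi(z)=\psi(z)$ for all $\psi\in S$ and all $z\in\mathbb C$.*

*(b) $P_t$ is a contraction on $L^2$, and every vector fixed by $P_t$ lies in $S$.*

*Proof.* Fix $n\in\mathbb Z$. Regard $g$ as a function of $r=|z|$, and define radial functions on $\mathbb C\setminus\{0\}$ by

$$
\alpha=\frac{2(j+1)r^2}{1+r^2},\qquad \rho=g\,r^n,\qquad U=\frac{(n-\alpha)^2}{r^2}-v .
$$

We have $r\rho'=(n-\alpha)\rho$ and $\alpha'=rv$. Hence

$$
\Delta\rho=r^{-1}(r\rho')'=U\rho . \tag{6}
$$

Put $N_t=\exp\{-\int_0^tU(b_s)\,ds\}$, with $N_t=0$ on paths that hit $0$. The operator $Q_tf(z)=\mathbb E_z[N_tf(b_t)]$ has kernel $q_t(z,w)=\int N_t\,d\mu^t_{z,w}$. By time reversal, the bound $U\ge-c$, and the fact that Brownian motion misses $0$,

$$
q_t(z,w)=q_t(w,z),\qquad 0<q_t\le e^{ct}p_t\quad\text{almost everywhere}. \tag{7}
$$

*Step 1: on the $n$-th angular mode, $P_t$ acts as $Q_t$.* Start Brownian motion at $z=|z|e^{i\theta_0}\neq0$. Since $\bar b\circ db-b\circ d\bar b=2ir^2\circ d\theta$,

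$$
W_t\,e^{-in(\theta_t-\theta_0)}=\exp\left\{\int_0^t v(r_s)\,ds+i\int_0^t(\alpha(r_s)-n)\circ d\theta_s\right\}.
$$

Condition on the radial path. By (B3), the trapezoidal sums of the last integral are then centred Gaussian variables. So is their limit, and its variance is $2\int_0^t(\alpha(r_s)-n)^2r_s^{-2}ds$. The conditional expectation of the right-hand side is therefore exactly $N_t$. For every radial $f$, bounded or in $L^2$, it follows that

$$
P_t(e^{-in\theta}f)=e^{-in\theta}\,Q_tf\qquad\text{on }\mathbb C\setminus\{0\}. \tag{8}
$$

*Step 2: a supermartingale.* By (6) and Itô's formula, $N_t\rho(b_t)$ is a positive local martingale, hence a supermartingale. Thus

$$
Q_t\rho\le\rho\qquad\text{on }\mathbb C\setminus\{0\}. \tag{9}
$$

If $\rho$ is bounded, the local martingale is bounded on finite time intervals, so equality holds in (9). Since $e^{-in\theta}\rho=g\bar z^{\,n}$, equation (8) then gives

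$$
P_t(g\bar z^{\,n})=g\bar z^{\,n}\qquad\text{on }\mathbb C\setminus\{0\}. \tag{10}
$$

This applies when $0\le n<2j+1$ and proves (a) for $z\ne0$. At the origin, the semigroup property and bounded convergence give

$$
P_t\psi(0)=P_\varepsilon(P_{t-\varepsilon}\psi)(0)=\mathbb E_0[W_\varepsilon\psi(b_\varepsilon)]\longrightarrow\psi(0)\qquad(\varepsilon\downarrow0).
$$

*Step 3: the quadratic inequality.* Let $F=e^{-in\theta}f$ with $f\in L^2$ radial. By (8), $(f,Q_{2t}f)=(F,P_{2t}F)=\|P_tF\|^2$. Expanding the square and using (7) and (9), we obtain

$$
\begin{aligned}
0&\le\frac12\iint q_{2t}(z,w)\,\rho(z)\rho(w)\left|\frac{f(z)}{\rho(z)}-\frac{f(w)}{\rho(w)}\right|^2d^2z\,d^2w\\
&=\int|f|^2\,\frac{Q_{2t}\rho}{\rho}\,d^2z-(f,Q_{2t}f)\;\le\;\|F\|^2-\|P_tF\|^2 .
\end{aligned}\tag{11}
$$

Hence $\|P_tF\|\le\|F\|$. If $P_tF=F$, the double integral vanishes. Because $q_{2t}>0$, the ratio $f/\rho$ is then constant almost everywhere, so $F$ is a multiple of $g\bar z^{\,n}$. This function is square integrable exactly when $0\le n<2j+1$. Thus $F\in S$.

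By Fourier series in $\theta$, the space $L^2$ is the orthogonal sum of the angular modes, and by (8) the bounded operator $P_t$ preserves each of them. This proves (b). $\square$

**Lemma 2.** *As $t\to\infty$, $P_tf\to\Pi f$ for every $f\in L^2$, and $k_{t,z}\to e_z$ for every $z\in\mathbb C$, both in $L^2$.*

*Proof.* By Lemma 1(b), $a(t)=\|P_tf\|^2$ is nonincreasing, so it converges. Therefore

$$
\|P_sf-P_tf\|^2=a(s)+a(t)-2a\bigl(\tfrac{s+t}{2}\bigr)\longrightarrow0\qquad(s,t\to\infty).
$$

The limit $f_\infty$ of $P_tf$ is fixed by $P_1$, so it lies in $S$. For $\psi\in S$, Lemma 1(a) gives $(\psi,f_\infty)=\lim(P_t\psi,f)=(\psi,f)$. Hence $f_\infty=\Pi f$.

Lemma 1(a) also says that $(k_{t,z},\psi)=\psi(z)=(e_z,\psi)$ for $\psi\in S$, that is, $\Pi k_{t,z}=e_z$. Consequently $k_{t,z}=P_{t-1}k_{1,z}\to e_z$. $\square$

## 4. Proof of the theorem

Expand the exponential in (2). For fixed $\nu$, the weight and $h$ are bounded and the measure is finite, so we may integrate term by term. By (4) and (5),

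$$
I_\nu=(k_{\nu t/2,z},\,k_{\nu t/2,z'})+\sum_{m\ge1}(-1)^m\int_{0<s_1<\dots<s_m<t}G_{\nu,m}(s)\,d^ms,
$$

where

$$
G_{\nu,m}(s)=\bigl(k_{\nu s_1,z},\;hP_{\nu(s_2-s_1)}h\cdots P_{\nu(s_m-s_{m-1})}h\,k_{\nu(t-s_m),z'}\bigr).
$$

Let $\nu\to\infty$. Products of uniformly bounded, strongly convergent operators converge strongly. So by Lemma 2 and (1), the first term tends to $\langle z|z'\rangle$, and $G_{\nu,m}(s)\to\langle z|\mathcal H^m|z'\rangle$ for each $m$ and $s$.

For $\nu\ge1$, contractivity and (4) give $\|k_{\nu s,z}\|\le\|k_{s,z}\|$. Together with (3), this yields

$$
|G_{\nu,m}(s)|\le\frac{e^{ct}\,\|h\|_\infty^m}{8\pi\sqrt{s_1(t-s_m)}} .
$$

This bound does not depend on $\nu$. By Dirichlet's integral,

$$
\int_{0<s_1<\dots<s_m<t}\frac{d^ms}{\sqrt{s_1(t-s_m)}}=\frac{\pi\,t^{m-1}}{(m-1)!},
$$

so the bound is integrable in $s$ and its integrals are summable in $m$. Dominated convergence gives

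$$
\lim_{\nu\to\infty}I_\nu=\sum_{m\ge0}\frac{(-t)^m}{m!}\langle z|\mathcal H^m|z'\rangle=\langle z|e^{-t\mathcal H}|z'\rangle .\qquad\blacksquare
$$

## 5. A by-product: the convergence is slow

It is noted in [1] that the planar regularization has no spectral gap. Identity (10) gives a quantitative consequence, which is not needed above. The cause is the first function $g\bar z^{\,n}$ with $n\ge0$ that fails to be square integrable. In operator language it is a zero-energy resonance; compare [12].

**Proposition.** *Let $2j$ be an integer, $h=0$ and $z=z'\neq0$. There is $\delta>0$ such that $I_\nu-\langle z|z\rangle\ge\delta/\log\nu$ for all large $\nu$.*

*Proof.* The function $\psi(w)=g(w)\bar w^{\,2j+1}$ is bounded, so (10) gives $P_T\psi(z)=\psi(z)\ne0$. Let $\psi_T=\psi\,\mathbf 1_{\{|w|\le T^2\}}$. Then $\psi_T\perp S$ by angular integration. Also $\|\psi_T\|^2=O(\log T)$, because $|\psi(w)|=O(1/|w|)$.

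For $T^2>|z|$, the bound $|K_T|\le e^{cT}p_T$ gives

$$
|P_T(\psi-\psi_T)(z)|\le\|\psi\|_\infty\exp\left\{cT-\frac{(T^2-|z|)^2}{4T}\right\}\longrightarrow0\qquad(T\to\infty).
$$

Hence $(k_{T,z}-e_z,\psi_T)\to\psi(z)$. By Cauchy–Schwarz, $\|k_{T,z}-e_z\|^2\ge\delta'/\log T$ for some $\delta'>0$ and all large $T$. Since $e_z=\Pi k_{T,z}$, the left side equals $K_{2T}(z,z)-\langle z|z\rangle$. Take $2T=\nu t$. $\square$
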